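\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hd}{\hat d}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exx}[theorem]{Example}

\title[General exponential equations]{General exponential equations in relatively hyperbolic groups and one--relator products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Comerford and Edmunds gave an algorithm for quadratic exponential equations in free groups, and Duncan extended this to certain one--relator products. We remove the restriction to quadratic equations. For any finite system of exponential equations and inequations over a hyperbolic group, the exponents for which there is a solution form an effectively semilinear set. Solvability remains decidable when unknowns are raised to independent unknown powers. Over a relatively hyperbolic group, with or without torsion, such systems reduce effectively to systems over the peripheral subgroups. In particular, a finitely generated relatively hyperbolic group has decidable existential theory whenever its peripheral subgroups do.
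\end{abstract}
\maketitle

\section{Introduction}

An equation over a group may have two sorts of unknown: group elements and integer exponents. The best known example is $x^\lambda=y^\mu z^\kappa$, which Lyndon and Sch\"utzenberger \cite{LS} solved in free groups. Comerford and Edmunds \cite{CE} considered equations such as
\[a^\lambda x^{-1}b^\mu x[y,z]=1,\qquad \lambda=3\mu-7,\quad \mu>0,\]
where $a$ and $b$ are constants. They proved that solvability in a free group is decidable if the equation is quadratic, that is, if each group unknown occurs twice. Duncan \cite{Du} showed that decidability of simultaneous quadratic exponential equations passes from $A$ and $B$ to $A*B$ and to $(A*B)/\langle\langle r^m\rangle\rangle$, for $m\ge6$ and non--exceptional $r$. His proof uses the surface determined by a quadratic equation.

Equations which are not quadratic are well understood when only one sort of unknown is present. With no exponents, systems of equations are decidable in free groups by Makanin \cite{Ma}, in torsion--free hyperbolic groups by Rips and Sela \cite{RS}, and in all hyperbolic groups by Dahmani and Guirardel \cite{DG}. The last result allows inequations, and also constraints such as $y\in\langle a\rangle$, but not relations between exponents. Decidability of the existential theory passes to free products \cite{DL}, to splittings over finite groups \cite{LoS} and, by a theorem of Dahmani \cite{Da}, to \emph{torsion--free} relatively hyperbolic groups. Dahmani leaves the case of torsion open, so his theorem does not reach Duncan's groups. With no group unknowns, Lohrey \cite{Lo} proved that solution sets over hyperbolic groups are semilinear. Bier and Bogopolski \cite{BB1,BB2} reduced the corresponding problem for a relatively hyperbolic group to its peripheral subgroups.

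Here we treat arbitrary systems with both sorts of unknown. The main result, Theorem \ref{main}, expresses the exponents for which a system over a relatively hyperbolic group is solvable in terms of arithmetic and of systems over the peripheral subgroups. No assumption is made on torsion. For a hyperbolic group only arithmetic remains, and the problem is decidable, even in the presence of conditions such as ``$y$ is a power of $x$'' or ``$y$ is a proper power'' (Corollary \ref{hyp}). The theorem also removes the torsion hypothesis from Dahmani's theorem (Corollary \ref{transfer}), determines which groups hyperbolic relative to virtually nilpotent subgroups have decidable systems of equations (Corollary \ref{nil}), and gives the analogue of Duncan's theorem for arbitrary systems (Corollary \ref{orp}).

We follow the strategy of Rips and Sela: a solution is lifted by means of cylinders, which are cut into slices by counting. As in \cite{DG}, the lift lies in a virtually free group. As in \cite{Da}, inequations become rational constraints, and as in \cite{DL}, only boundedly many peripheral letters are significant. We obtain the cylinders differently, by cutting a visual metric at a random level. The exponential convergence behind this is akin to that of Mineyev's bicombing \cite{Mi}. The construction uses no angles, and it lifts the relation $y=x^\lambda$ with an error bounded independently of $x$ and $\lambda$.

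Section \ref{systems} contains the definitions. In Section \ref{decisions} we state the main theorem, deduce it from Theorems \ref{reduce} and \ref{vf}, and prove the corollaries. Sections \ref{geometry} to \ref{proofreduce} prove Theorem \ref{reduce}. Section \ref{runs} proves Theorem \ref{vf}, using Bulitko's method of altering periodic subwords \cite{Bu}.

Two limitations should be noted. Our algorithm is for a fixed group, and we do not compute it from a presentation. Also, Corollary \ref{orp} assumes more of the factors than Duncan does, since it concerns more equations, so it does not formally contain his theorem.

\section{Exponential systems}\label{systems}

A subset of $\ZZ^n$ is \emph{semilinear} if it is definable in $(\ZZ,+,<,0,1)$. Equivalently, it is a finite union of solution sets of systems of linear equations, congruences and inequalities. A \emph{divisibility set} is a set defined by an existential formula in $(\ZZ,+,<,\mid\,,0,1)$. Both kinds of set are given by defining formulae. Semilinear sets are effectively closed under Boolean operations and projection, and divisibility sets under union, intersection and projection. Emptiness of a divisibility set is decidable, by the theorem of Bel'tyukov and Lipshitz \cite{Be,Li}.

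\begin{defn}
An \emph{exponential system} $\Sigma$ over a finitely generated group $G$, with parameters $\lambda_1,\dots,\lambda_n$, is a finite set of conditions of the following forms on unknown elements of $G$.
\begin{enumerate}
\item[(a)] $w=1$ or $w\ne1$, where $w$ is a word in unknowns and constants.
\item[(b)] $y=u^{\lambda_j}$, where $y$ is an unknown and $u$ is a constant.
\item[(c)] $y\in x^J=\{x^\mu:\mu\in J\}$, where $x,y$ are unknowns and $J\subseteq\ZZ$ is semilinear.
\end{enumerate}
We call $u$ and $x$ the \emph{bases} of (b) and (c). The system has \emph{constant bases} if (c) does not occur, and is \emph{ordinary} if only (a) occurs. Its \emph{exponent set} $\Exp(\Sigma)\subseteq\ZZ^n$ consists of the values of the parameters for which it has a solution.
\end{defn}

The problems of \cite{CE} and \cite{Du} are special cases of the question whether $\Exp(\Sigma)$ meets a given semilinear set, for $\Sigma$ with constant bases. The \emph{existential theory} of $G$ is decidable if solvability of ordinary systems is decidable.

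\begin{exx}\label{sharp}
Parameters cannot be allowed as exponents of unknowns. If $u$ has infinite order, then $x=u^\lambda$, $x^\mu=u^\kappa$ is solvable exactly when $\kappa=\lambda\mu$, and Hilbert's tenth problem can be encoded. If $G$ contains $\langle a,b\rangle\cong\ZZ^2$ then even (c) has this effect, because $a^\mu b^\kappa\in(ab^\lambda)^{\ZZ}$ exactly when $\kappa=\lambda\mu$.
\end{exx}

A \emph{rational constraint} requires an unknown to lie in the image of a given regular language in the generators. We use the following result.

\begin{theorem}[\cite{DG}]\label{DG}
There is an algorithm which, given a presentation of a virtually free group and an ordinary system over it with rational constraints, decides whether there is a solution.
\end{theorem}

\section{Decision problems}\label{decisions}

Unless stated otherwise, $G$ is a fixed finitely generated group, hyperbolic relative to subgroups $P_1,\dots,P_k$ in the sense of \cite{Os}. The $P_i$ are then finitely generated, and we assume that they have solvable word problem. If $G$ is hyperbolic we may take $k=1$ and $P_1=1$.

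\begin{theorem}\label{main}
There is an algorithm which, given an exponential system $\Sigma$ over $G$, writes $\Exp(\Sigma)$ as a finite union of sets
\[\mathcal D\cap\Exp(\Sigma_1)\cap\dots\cap\Exp(\Sigma_k),\]
where $\mathcal D$ is a divisibility set and $\Sigma_i$ is an exponential system over $P_i$. If $\Sigma$ has constant bases then so do the $\Sigma_i$, and $\mathcal D$ is given as a semilinear set. If $\Sigma$ is ordinary then so are the $\Sigma_i$.
\end{theorem}

This follows at once from the next two results. In both, a virtually free group is given by a finite graph of finite groups.

\begin{theorem}\label{reduce}
There is an algorithm which, given an exponential system $\Sigma$ over $G$, writes $\Exp(\Sigma)$ as a finite union of sets
\[\mathcal L\cap\Exp(\Sigma_0)\cap\Exp(\Sigma_1)\cap\dots\cap\Exp(\Sigma_k).\]
Here $\mathcal L$ is semilinear, $\Sigma_0$ is an exponential system with rational constraints over a virtually free group, and $\Sigma_i$ is an exponential system over $P_i$ for $i\ge1$. Each of the forms {\rm(b)} and {\rm(c)} occurs in the output only if it occurs in $\Sigma$.
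\end{theorem}

\begin{theorem}\label{vf}
Given a virtually free group and an exponential system over it with rational constraints, one can compute its exponent set as a divisibility set. If the system has constant bases, one can compute it as a semilinear set.
\end{theorem}

The first two corollaries are immediate from Theorem \ref{main} and the theorem of Bel'tyukov and Lipshitz.

\begin{corol}\label{hyp}
Over a hyperbolic group it is decidable whether an exponential system has a solution with parameters in a given semilinear set. Systems with constant bases have effectively semilinear exponent sets.
\end{corol}

Thus, for constant bases, one can also decide whether there is a solution for all values of the parameters, or for infinitely many.

Following \cite{Du}, we say that exponential systems are \emph{simultaneously decidable} over groups $H_1,\dots,H_s$ if one can decide emptiness of $\mathcal L\cap\bigcap_i\Exp(\Sigma_i)$, given a semilinear set $\mathcal L$ and systems $\Sigma_i$ over $H_i$ with constant bases.

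\begin{corol}\label{transfer}
If every $P_i$ has decidable existential theory then so does $G$. If exponential systems are simultaneously decidable over $P_1,\dots,P_k$ then they are simultaneously decidable over $G,P_1,\dots,P_k$.
\end{corol}

\begin{corol}\label{nil}
Suppose the $P_i$ are virtually nilpotent. If all of them are virtually abelian, then systems over $G$ with constant bases have effectively semilinear exponent sets. Otherwise, solvability of ordinary systems of equations over $G$ is undecidable.
\end{corol}

\begin{proof}
Suppose $P_i$ has a free abelian normal subgroup of index $e$. Once the cosets of the unknowns and the residues modulo $e$ of the parameters are fixed, conditions (a) and (b) become linear equations and their negations. This gives the first statement.

Suppose $P=P_i$ is not virtually abelian. Let $N$ be a torsion--free nilpotent normal subgroup of $P$ of finite index $e$, let $z\ne1$ be central in $N$, and let $C$ be the centraliser of $z$ in $G$. Since $P\cap gPg^{-1}$ is finite for $g\notin P$ \cite[Proposition 2.36]{Os}, we have $N\le C\le P$. The subgroup $M$ generated by the $e$th powers in $C$ has finite index in $N$. Every word has finite width in a finitely generated virtually nilpotent group \cite{Se}, so membership of $M$ can be expressed by equations over $G$. A finitely generated nilpotent group which is not virtually abelian, such as $M$, interprets the ring of integers of some number field by systems of equations \cite{GMO}. Hilbert's tenth problem is undecidable over every such ring \cite{KP}.
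\end{proof}

\subsection{One--relator products}

Let $A$ and $B$ be finitely generated, and let $r\in A*B$ be cyclically reduced, of length $l\ge2$ and not a proper power. Call $r$ \emph{exceptional} if it has a cyclic permutation $aUbU^{-1}$, where $a,b$ are letters and $a^2=1$. This is type $E(2,*,m)$ of \cite{Du}.

\begin{corol}\label{orp}
Let $G=(A*B)/\langle\langle r^m\rangle\rangle$. Suppose either that $m\ge6$ and $r$ is not exceptional, or that $m\ge2$ and $A,B$ are left--orderable. If $A$ and $B$ have decidable existential theory then so does $G$. If exponential systems are simultaneously decidable over $A,B$ then they are simultaneously decidable over $G,A,B$.
\end{corol}

\begin{proof}
By Corollary \ref{transfer} we need only know that $G$ is hyperbolic relative to $A$ and $B$. For left--orderable factors this is proved in \cite{GMW}. In the other case the factors embed \cite{Ho}, and we recall the usual argument with pictures \cite{Ho,Du}.

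Take a word of $n$ letters which is trivial in $G$, and a picture for it on a disk with the least number $v$ of vertices. Suppose $l$ parallel arcs run between vertices. Then a cyclic permutation of $r$ agrees in $l-1$ letters with a cyclic permutation of $r$ or of $r^{-1}$. In the first case the two words are equal and the vertices cancel, contrary to minimality. In the second case the letters $x_i$ of $r$, indexed modulo $l$, satisfy $x_i=x_{c-i}^{-1}$ for some even $c$, with at most one exception. By symmetry an exception must be one of the two fixed points of $i\mapsto c-i$, so $r$ is exceptional.

Hence a vertex not joined to the boundary meets at least $ml/(l-1)>6$ classes of parallel arcs. The classes running between vertices form a plane graph in which every inner face that is a disk has at least three sides. By Euler's formula it has at most $3v$ edges. Thus $7(v-n)\le6v$, and the relative Dehn function is linear.
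\end{proof}

\section{The relative Cayley graph}\label{geometry}

Fix a finite symmetric generating set $X$ of $G$ which contains generators of each $P_i$. Let $d$ be its word metric, and put $|g|=d(1,g)$. Balls and diameters refer to $d$. Let $\Gamma$ be the Cayley graph for the disjoint union of $X$ and the sets $P_i\setminus\{1\}$, with metric $\hd\le d$. A \emph{geodesic} means the sequence of vertices of a geodesic of $\Gamma$. We need the following facts from \cite{Os}.
\begin{enumerate}
\item[(O1)] There is $\nu\ge1$ such that every vertex on a side of a geodesic triangle is within $d$--distance $\nu$ of a vertex on one of the other sides (Theorem 3.26).
\item[(O2)] There is $K_0\ge1$ with the following property. Suppose an edge of a closed path of length $n$ has label $p$ from $P_i$, and no other edge of the path labelled from $P_i$ lies in the same left coset of $P_i$. Then $p$ has length at most $K_0n$ in the generators of $P_i$ (Lemma 2.27).
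\item[(O3)] There is $N_0\ge1$ such that every $x\in G$ is conjugate into some $P_i$, or satisfies $x^{N_0}=1$, or is \emph{loxodromic}, meaning that $(x^n)_{n\in\ZZ}$ is a quasi--geodesic of $\Gamma$ (Theorem 4.2 and Corollary 4.20).
\item[(O4)] $G$ has solvable word problem (Theorem 5.1).
\end{enumerate}
Constants, including those implied by $O(\cdot)$, depend only on $G$, $X$ and the $P_i$. Any finite amount of such data may be built into our algorithm.

Put $\Theta(t)=2K_0t^2$. A geodesic $\gamma_0,\dots,\gamma_n$ has at most one edge in each coset of $P_i$. Closing it up by a shortest word in $X$ and applying (O2) gives
\begin{equation}\label{theta}
\sum_{j=1}^n d(\gamma_{j-1},\gamma_j)\le\Theta(d(\gamma_0,\gamma_n)).
\end{equation}
The same argument puts the labels of its edges in a computable finite set, so $\hd$ is computable.

Let $I(x,y)$ be the union of all geodesics from $x$ to $y$, and define
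\[\gp xyv=d(v,I(x,y)).\]
By (O1), $I(x,y)$ lies within $d$--distance $\nu$ of any one such geodesic, and
\begin{equation}\label{ultra}
\gp xzv\ge\min\{\gp xyv,\gp yzv\}-\nu.
\end{equation}
By (\ref{theta}),
\begin{equation}\label{near}
\gp xyv\ge d(v,x)-\Theta(d(x,y)).
\end{equation}

\begin{lemma}\label{chain}
For $K\ge0$ put $L(K)=K+\nu+\Theta(K+2\nu)$.
\begin{enumerate}
\item[(i)] If $\gp xwv\le K$ and $\gp xvw\le K$ then $d(v,w)\le L(K)$.
\item[(ii)] Let $n\ge1$. If $d(v_{j-1},v_j)>L(K+\nu)$ for $1\le j\le n$, and $\gp{v_{j-1}}{v_{j+1}}{v_j}\le K$ for $1\le j<n$, then $v_0\ne v_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $u$ on a geodesic $\gamma$ from $x$ to $w$ with $d(u,v)\le K$. By (\ref{ultra}), either $\gp uvw\le K+\nu$ or $\gp xuw\le K+\nu$. In the first case (\ref{near}) gives the result. In the second, $w$ is within $K+2\nu$ of a vertex of $\gamma$ between $x$ and $u$, so $d(u,w)\le\Theta(K+2\nu)$ by (\ref{theta}).

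(ii) Suppose $\gp{v_0}{v_j}{v_{j-1}}\le K+\nu$, as holds for $j=1$. By (i), $\gp{v_0}{v_{j-1}}{v_j}>K+\nu$, so $v_j\ne v_0$. If $j<n$, then (\ref{ultra}) and the hypothesis give $\gp{v_0}{v_{j+1}}{v_j}\le K+\nu$, and the induction continues.
\end{proof}

A \emph{peripheral formula} is an existential formula in which every variable ranges over some $P_i$ and every atomic formula is an equation, with constants, within a single $P_i$.

\begin{lemma}\label{product}
Let $W$ be a word in constants from $G$ and variables ranging over the $P_i$. One can compute a peripheral formula equivalent to the condition that $W=1$ in $G$.
\end{lemma}

\begin{proof}
Use induction on the number of occurrences of variables, starting from (O4). Spell the constants in $X$, and let $n$ be the resulting length. If $W=1$ then, by (O2), one of two things happens. The first is that some occurrence has a value of length at most $K_0n$ in its $P_i$. There are finitely many such values, and we substitute each in turn. The second is that $W$ is cyclically $yUy'U'$, where $y,y'$ range over the same $P_i$ and $U$ has its value in $P_i$. In this case $W=1$ is expressed by
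\[\exists z,z'\in P_i\quad z'=yzy',\quad Uz^{-1}=1,\quad z'U'=1,\]
and the last two words have fewer occurrences than $W$. Take the disjunction of all these possibilities.
\end{proof}

\section{Cylinders and slices}\label{cylinders}

Put $q_v(x,y)=2^{-\gp xyv/2\nu}$. Let $\delta_v(x,y)$ be the infimum of $\sum_jq_v(x_{j-1},x_j)$ over all sequences $x=x_0,\dots,x_n=y$ with $n\ge1$. Then $\delta_v$ is symmetric, satisfies the triangle inequality, and
\[q_v/2\le\delta_v\le q_v.\]
The lower bound is the usual one for visual metrics, and is proved by induction on $n$. A sequence with sum $s$ consists of one step together with two, possibly empty, parts of sum at most $s/2$. The ends of each non--empty piece have $q_v\le s$, and two applications of (\ref{ultra}) give $q_v(x,y)\le2s$.

\begin{defn}
For $\theta\in[1/4,1/2)$, the \emph{cylinder} from $x$ to $y$ is
\[Z(x,y)=\{v\in G:\delta_v(x,y)>\theta\}.\]
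A point is \emph{bad} for a triple $(x,y,z)$ if it lies in exactly one of $Z(x,y)$, $Z(y,z)$ and $Z(z,x)$.
\end{defn}

The cylinder contains $I(x,y)$, and lies within $d$--distance $R=5\nu$ of any geodesic from $x$ to $y$. Write $(y|z)_x=\frac12(\hd(x,y)+\hd(x,z)-\hd(y,z))$.

\begin{lemma}\label{bad}
If $b(\theta)$ is the number of bad points of a triple then $\int_{1/4}^{1/2}b(\theta)\,d\theta=O(1)$.
\end{lemma}

\begin{proof}
A point $v$ is bad only if $\theta$ lies between the two largest of $\delta_v(x,y)$, $\delta_v(y,z)$ and $\delta_v(z,x)$. By the triangle inequality, the length of this interval is at most the smallest of the three. So it is at most $2^{-m(v)/2\nu}$, where $m(v)=\max\{\gp xyv,\gp yzv,\gp zxv\}$.

Choose a geodesic triangle on $x,y,z$. Only points within $R$ of its sides can be bad. Suppose $v$ is within $R$ of the $i$th vertex of the side from $x$ to $y$, and $m(v)=m$. That vertex is within $m+R$ of both $I(x,z)$ and $I(y,z)$, so $|i-(y|z)_x|\le m+R$. Hence there are $O(m+1)$ such points on each side, and $\sum_m(m+1)2^{-m/2\nu}$ converges.
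\end{proof}

Put $D=L(R+\nu)$. For $x,v,w\in G$ define
\[\varepsilon_x(v,w)=\begin{cases}0&\text{if }d(v,w)\le D,\\ 1&\text{if }d(v,w)>D\text{ and }\gp xvw\le R+\nu,\\ -1&\text{otherwise.}\end{cases}\]
The \emph{rank} of $v\in Z=Z(x,y)$ is $\rk(v)=\sum_{w\in Z}\varepsilon_x(v,w)$. The \emph{slices} $S_1,\dots,S_s$ of $Z$ are the level sets of $\rk$, in increasing order. Put
\[\pi(x,y)=(\{x\},S_1,\dots,S_s,\{y\}).\]
Clearly $\pi(gx,gy)=g\pi(x,y)$.

To study slices, choose a geodesic $\gamma$ from $x$ to $y$. Give each $v\in Z$ an \emph{index} $i(v)$ with $d(v,\gamma_{i(v)})\le R$, taking $i(\gamma_i)=i$, and a \emph{height} $h(v)=\sum_{j\le i(v)}d(\gamma_{j-1},\gamma_j)$. There are $O(1)$ points of each index, and heights differ by at least as much as indices. By (\ref{theta}),
\begin{equation}\label{height}
d(v,w)-2R\le|h(v)-h(w)|\le\Theta(d(v,w)+2R).
\end{equation}
Put $H=\Theta(D+2R)$, $D_1=2H+2R$ and $D_2=\Theta(D_1+2R)+H+2R$.

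\begin{lemma}\label{slices}
Let $v,v'\in Z$.
\begin{enumerate}
\item[(i)] If $d(v,v')>D$ then $\varepsilon_x(v,v')$ is the sign of $h(v)-h(v')$. Hence $\varepsilon_y=-\varepsilon_x$ on $Z\times Z$, and $\pi(y,x)$ is the reverse of $\pi(x,y)$.
\item[(ii)] If $h(v')>h(v)+2H$ then $\rk(v')>\rk(v)$. Hence slices have diameter at most $D_1$.
\item[(iii)] Let $Z_v$ be the set of points of $Z$ within $D_2$ of $v$. The sign of $\rk(v')-\rk(v)$ is determined by $Z_v$ and the restriction of $\varepsilon_x$ to $Z_v\cup\{v'\}$. The slice containing $v$ is determined by $Z_v$ and the restriction of $\varepsilon_x$ to $Z_v$.
\item[(iv)] There is a fixed ball $B$ about $1$ such that $v^{-1}v'\in\bigcup_iBP_iB$ whenever $v,v'$ lie in consecutive terms of $\pi(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The indices differ; say $i(v)<i(v')$. Put $u=\gamma_{i(v')}$. Then $\gp xuv\le R$, while $\gp{v'}uv>R+\nu$ by (\ref{near}). So $\gp x{v'}v\le R+\nu$ by (\ref{ultra}), and $\gp xv{v'}>R+\nu$ by Lemma \ref{chain}(i). For the last statement, reverse $\gamma$.

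(ii) Let $w\in Z$. Either $h(w)<h(v')-H$ or $h(w)>h(v)+H$. By (\ref{height}) and (i), either $\varepsilon_x(v',w)=1$ or $\varepsilon_x(v,w)=-1$. Thus $\varepsilon_x(v,w)\le\varepsilon_x(v',w)$, and the inequality is strict for $w=v$.

(iii) If $d(v,v')>D_1$ then the sign is $\varepsilon_x(v',v)$, by (i) and (ii). Otherwise (\ref{height}) and (i) show that $\varepsilon_x(v,w)=\varepsilon_x(v',w)$ for all $w\in Z\setminus Z_v$.

(iv) By (ii), the first and last slices are a bounded distance from $x$ and $y$ respectively. Let $v'$ lie in the slice after that of $v$. Then $h(v')\ge h(v)-2H$, and we may assume $h(v')>h(v)+4H$, since otherwise $d(v,v')$ is bounded. By (ii), no height lies strictly between $h(v)+2H$ and $h(v')-2H$. So a single edge of $\gamma$ runs from a vertex within $2H+R$ of $v$ to a vertex within $2H+R$ of $v'$.
\end{proof}

\section{Lifting}\label{lifting}

Call a non--empty subset of $G$ of diameter at most $D_1$ a \emph{node}. A pair $(S,S')$ of nodes is an \emph{edge} if $v^{-1}v'\in\bigcup_iBP_iB$ for some $v\in S$ and $v'\in S'$. Thus $\pi(x,y)$ is a path of $O(\hd(x,y)+1)$ edges.

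There are finitely many $G$--orbits of nodes. Choose representatives $T_0=\{1\},T_1,\dots,T_q$, each containing $1$, and let $C_j\subseteq T_j$ be the stabiliser of $T_j$. For each node $S$ choose a \emph{frame} $g_S$ with $S=g_ST_j$ for some $j$. Note that $g_S\in S$.

A \emph{letter} is a symbol $[j,g,j']$ such that $(T_j,gT_{j'})$ is an edge. Let $\wt G$ be the group generated by $C_0*\dots*C_q$ and the letters, subject to
\begin{equation}\label{moves}
[j,cgc',j']=c\,[j,g,j']\,c',\qquad[j',g^{-1},j]=[j,g,j']^{-1},
\end{equation}
for $c\in C_j$ and $c'\in C_{j'}$. There is a natural map $\wt G\to G$ sending $[j,g,j']$ to $g$.

Give an edge $(g_ST_j,g_{S'}T_{j'})$ the \emph{label} $[j,g_S^{-1}g_{S'},j']$, and give a path the product of the labels of its edges. Reversing a path inverts its label, and the label of a closed path maps to $1\in G$. By (\ref{moves}), the label in $\wt G$ does not depend on the frames of the inner nodes. So the label of a path between singletons is unchanged by translation. Let $\sigma(g)$ be the label of $\pi(1,g)$. It depends on $\theta$, and it maps to $g$.

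For $\xi,\eta\in\wt G$, write $\xi\approx_n\eta$ if $\xi^{-1}\eta$ is a product of conjugates of words in the letters, of total length at most $n$, each of which maps to $1\in G$. Such relations can be multiplied and composed, the subscripts adding. We apply the notation to paths through their labels.

\begin{lemma}\label{triangle}
Suppose $(x,y,z)$ has $b$ bad points.
\begin{enumerate}
\item[(i)] $\pi(x,y)\pi(y,z)\approx_{O(b+1)}\pi(x,z)$.
\item[(ii)] Suppose $z$ lies in a slice $S$ of $Z(x,y)$. Let $\pi'$ follow $\pi(x,y)$ as far as $S$ and then go to $\{z\}$. Then $\pi'\approx_{O(b+1)}\pi(x,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D_3=D_2+2R+2H$. Call $v\in Z(x,y)\cup Z(x,z)$ \emph{$x$--good} if $\hd(x,v)<(y|z)_x-D_3$ and there is no bad point within $d$--distance $D_2$ of $v$. All points $w\in Z(y,z)$ satisfy $\hd(x,w)\ge(y|z)_x-R$. So the ball of radius $D_2$ about an $x$--good point misses $Z(y,z)$, and $Z(x,y)$ and $Z(x,z)$ agree on it. By Lemma \ref{slices}(iii), the slices containing $x$--good points are the same in $\pi(x,y)$ and $\pi(x,z)$, and occur in the same order. Mark these slices and the initial term $\{x\}$.

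(i) Do the same at $y$ and $z$. Since $(y|z)_x+(x|z)_y=\hd(x,y)$, all but $O(b+1)$ points of $Z(x,y)$ are $x$--good or $y$--good. By Lemma \ref{slices}(ii), the former have smaller rank than the latter. The same holds on the other two sides. The marked terms therefore cut the closed path $\pi(x,y)\pi(y,z)\pi(z,x)$ into three chains of bigons and one central triangle. A bigon with no unmarked term is an edge followed by its reverse. The other bigons and the central triangle have total length $O(b+1)$.

(ii) Here $\hd(x,z)-R\le(y|z)_x\le\hd(x,z)$. By Lemma \ref{slices}(ii), the slices marked at $x$ all precede $S$. They include all but $O(b+1)$ terms of $\pi'$ and of $\pi(x,z)$. Now cut into bigons as before.
\end{proof}

\begin{prop}\label{lift}
Suppose $n$ relations hold in $G$, each of the form $g_1g_2g_3=1$, or of the form $y=x^\lambda$ with $x$ loxodromic. Then $\theta$ can be chosen so that the following hold.
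\begin{enumerate}
\item[(i)] For each relation of the first form, $\sigma(g_1)\sigma(g_2)\sigma(g_3)\approx_{O(n)}1$.
\item[(ii)] For each relation of the second form there is $\xi\in\wt G$, conjugate to a word of $O(|x|)$ letters, such that $\sigma(x)\approx_{O(n)}\xi$ and $\sigma(y)\approx_{O(n)}\xi^\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be loxodromic. We first construct a periodic path for $x$. By stability of quasi--geodesics in $\Gamma$, the $\hd$--distance from $1$ to $I(x^m,x^{m'})$ tends to infinity as $m,m'\to+\infty$, and also as $m,m'\to-\infty$. By the triangle inequality for $\delta_v$, the limit
\[\omega(v)=\lim_{m,m'\to+\infty}\delta_v(x^{-m},x^{m'})\]
exists. Clearly $\omega(xv)=\omega(v)$.

Every geodesic from $x^{-m}$ to $x^m$ has a vertex at bounded $\hd$--distance from $1$. Take such a vertex $o'$ for one large value $m_0$ of $m$. Two applications of (\ref{ultra}) give $\gp{x^{-m}}{x^m}{o'}\le2\nu$ for all $m\ge m_0$. As balls are finite, some point $o$ lies in $I(x^{-m},x^m)$ for infinitely many $m$. Thus $\omega(o)\ge1/2$.

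Suppose $\theta$ is not one of the countably many values of $\omega$. Then $Z(x^{-m},x^{m'})$ converges pointwise to the $x$--invariant set $Z_\infty=\{\omega>\theta\}$, which contains $o$. Let $v,v'\in Z_\infty$. For all large $m,m'$ we have $\varepsilon_{x^{-m}}(v,v')=-\varepsilon_{x^{m'}}(v,v')$, so both sides are eventually constant. By Lemma \ref{slices}(iii), so is the sign of $\rk(v')-\rk(v)$. By Lemma \ref{slices}(ii) and (\ref{height}), the points of rank between those of $v$ and $v'$ lie in a ball independent of $m,m'$, and there are $O(\hd(v,v')+1)$ of them. Hence the part of $\pi(x^{-m},x^{m'})$ between the slices of $v$ and $v'$ is eventually constant.

In the limit we obtain an ordered sequence of finite slices, preserved by $x$. As $x$ has infinite order it fixes no slice. So the sequence is a path $(S_j)_{j\in\ZZ}$ with $xS_j=S_{j+\ell}$ for some $\ell\ne0$, and we take $o\in S_0$. Since $|s\ell|=O(\hd(o,x^so)+1)$ for all $s$, we have $|\ell|=O(|x|)$. Let $\xi_0$ be the label of $(\{o\},S_0,\dots,S_\ell,\{xo\})$. By invariance under translation,
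\[\xi_0^s\text{ is the label of }(\{o\},S_0,\dots,S_{s\ell},\{x^so\}).\]
Put $\xi=\sigma(o)\xi_0\sigma(o)^{-1}$.

For $s=1$ and $s=\lambda$ consider the five triples
\[(x^{-m},x^m,o),\quad(x^{-m},x^m,x^so),\quad(o,x^{-m},x^so),\quad(o,1,x^so),\quad(1,x^s,x^so).\]
Suppose they have at most $b$ bad points in all, and that $m$ is so large that $S_0,\dots,S_{s\ell}$ lie along $\pi(x^{-m},x^m)$. Apply Lemma \ref{triangle}(ii) to the first two triples and Lemma \ref{triangle}(i) to the others. With errors $O(b+1)$, this gives
\[\xi_0^s\approx\pi(o,x^{-m})\pi(x^{-m},x^so)\approx\pi(o,x^so)\approx\sigma(o)^{-1}\sigma(x^s)\sigma(o),\]
so $\xi^s\approx\sigma(x^s)$.

It remains to choose $\theta$. List these triples for every relation of the second form, and $(1,g_1,g_1g_2)$ for every relation of the first. The list depends on $m$ but not on $\theta$. Let $b_m(\theta)$ be the sum of the numbers of bad points. By Lemma \ref{bad} and Fatou's lemma, $\int\liminf_mb_m(\theta)\,d\theta=O(n)$. So there is a $\theta$, outside the countable exceptional set, such that $b_m(\theta)=O(n)$ for arbitrarily large $m$. Both statements follow.
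\end{proof}

\section{Types and inequations}\label{types}

We now replace $\wt G$, which need not be finitely generated, by virtually free groups.

The relations (\ref{moves}) divide the letters into classes. Choose a representative $t=[j,g,j']$ of each class, and put $E=C_j\cap gC_{j'}g^{-1}$. Call the class \emph{symmetric} if $j=j'$ and $g^{-1}=cgc'$ for some $c,c'\in C_j$. In that case $(gc)^2=c'^{-1}c$, so we may choose the representative with $g^2\in C_j$. Then $g$ normalises $E$ and $g^2\in E$.

Every letter in the class of $t$ equals some $ct^{\pm1}c'$. Eliminating these letters, we see that $\wt G$ is obtained from $C_0*\dots*C_q$ by adding one generator $t$ for each class, with the relations
\begin{equation}\label{rels}
t^{-1}ct=g^{-1}cg\in C_{j'}\quad(c\in E),\qquad t^2=g^2\in C_j\quad\text{(symmetric classes only)}.
\end{equation}
Each generator gives either an HNN extension over $E$, or an amalgam over $E$ with a group of order $2|E|$.

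Write each representative element $g$ as $apb$, with $p$ in some $P_i$ and $a,b$ in a fixed ball. Let $\Lambda$ be a constant, to be chosen in Proposition \ref{ineq}. The class and its generator are \emph{long} if $|p|>\Lambda$, and \emph{short} otherwise. There are finitely many short classes. The \emph{type} of a long class consists of $j,j',i,a,b$ and the relations (\ref{rels}), regarded as words in $t$ and the elements of $C_j$ and $C_{j'}$. Finitely many types occur. An element of $G$ is \emph{admissible} for a type if it satisfies these relations in place of $t$, and equals $ap'b$ for some $p'\in P_i$ with $|p'|>\Lambda$.

Let $V_N$ be obtained from $C_0*\dots*C_q$ by adding the short generators, and $N+1$ long generators of each type, all with their relations. It is the fundamental group of an explicit finite graph of finite groups. A \emph{projection} $\psi:\wt G\to V_N$ is a homomorphism which fixes the $C_j$ and the short generators, and sends each long generator to one of the same type. An \emph{evaluation} $e:V_N\to G$ is a homomorphism which sends the $C_j$ and the short generators to their natural images, and each long generator to an admissible element. Every assignment of either kind defines a homomorphism.

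\begin{lemma}\label{active}
Given at most $N$ letters, there are a projection $\psi$ and an evaluation $e$ such that $e\psi$ agrees on these letters with the natural map $\wt G\to G$.
\end{lemma}

\begin{proof}
Send the generators of the long classes containing these letters to distinct generators of $V_N$, and let $e$ restore their natural images. Extend $\psi$ and $e$ in any permitted way.
\end{proof}

\begin{prop}\label{ineq}
There are constants $\Lambda$ and $H'$ such that, given $N$, one can compute a rational subset $\mathcal R_N\subseteq V_N$ with the following properties.
\begin{enumerate}
\item[(i)] $e(w)\ne1$ for every $w\in\mathcal R_N$ and every evaluation $e$.
\item[(ii)] If $|g|\ge H'$ then $\psi\sigma(g)\in\mathcal R_N$, for every $\theta$ and every projection $\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $K=R+4\nu$, and choose $H'>L(K+\nu)+3R+2\nu+\Theta(R)$. We choose a constant $M$, and then $\Lambda$, below.

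A \emph{variant} of a word in the generators of $V_N$ is an element of $G$ obtained by giving each occurrence of a long generator an admissible value, and each other generator its natural value. A \emph{block} is a word of length at most $M$ all of whose variants $g$ have $|g|>L(K+\nu)$. A pair $(w,w')$ of blocks is \emph{straight} if $\gp{g^{-1}}{g'}1\le K$ for all variants $g$ of $w$ and $g'$ of $w'$. These notions depend on the long generators only through their types, so they are given by a finite table independent of $N$. Let $\mathcal R_N$ consist of the products of one or more blocks in which consecutive pairs are straight. This set is rational, and (i) follows from Lemma \ref{chain}(ii).

For (ii), consider the frames along $\pi(1,g)$. They lie in $Z(1,g)$, so they have heights. Put $v_0=1$, and let $v_{j+1}$ be the first frame after $v_j$ of height at least $h(v_j)+H'$, for as long as there is one. At least one step is made, since $h(g)\ge|g|$. Replace the last frame chosen by $g$. The $v_j$ cut the path into segments, and we put $g_j=v_j^{-1}v_{j+1}$. By (\ref{height}), $|g_j|\ge H'-2R$. The point $v_j$ is within $R$ of the part of $\gamma$ between indices $i(v_{j-1})$ and $i(v_{j+1})$. So (\ref{near}) and two applications of (\ref{ultra}) give
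\begin{equation}\label{straight}
\gp{g_{j-1}^{-1}}{g_j}1=\gp{v_{j-1}}{v_{j+1}}{v_j}\le R+2\nu.
\end{equation}

In each segment distinguish the edge at which height $h(v_j)+H'$ is first reached. By Lemma \ref{slices}(ii), the frames of the segment on each side of this edge have heights in an interval of length $H'+2H$. Hence the label of the segment is a word $ut^{\pm1}u'$ of length at most a constant $M$, in which all generators occurring in $u$ and $u'$ have natural images of bounded length. These bounds do not involve $\Lambda$. Taking $\Lambda$ large, we ensure that $u$ and $u'$ contain no long generator.

If $t$ is short, the only variant of the projected word is $g_j$. If $t$ is long, then $g_j=\alpha p\beta$ and every variant has the form $g_j'=\alpha p'\beta$. Here $p,p'\in P_i$ have length greater than $\Lambda$, while $|\alpha|$ and $|\beta|$ are bounded independently of $\Lambda$. Now $I(\alpha p,\alpha p')=\{\alpha p,\alpha p'\}$. It follows from (\ref{ultra}) and (\ref{near}) that each of
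\[|g_j'|,\qquad\gp{g_j}{g_j'}1,\qquad\gp{g_j^{-1}}{g_j'^{-1}}1\]
is at least $\Lambda$ minus a constant independent of $\Lambda$. So for large $\Lambda$ the projected words are blocks. By (\ref{straight}) and at most two more applications of (\ref{ultra}), consecutive pairs are straight.
\end{proof}

\section{Proof of Theorem \ref{reduce}}\label{proofreduce}

We first split $\Sigma$ into finitely many alternatives. New unknowns are allowed, some of them \emph{peripheral}, that is, required to lie in a specified $P_i$.

Consider a condition $y=u^\lambda$. Search in parallel for an equality $u=gpg^{-1}$ with $p\in P_i$, an equality $u^s=1$ with $s\ge1$, and a proof that $u$ is loxodromic. The last is possible because $\hd$ is computable, and $u$ is loxodromic exactly when $\hd(1,u^{2s})-\hd(1,u^s)$ exceeds, for some $s$, a constant determined by the hyperbolicity of $\Gamma$. By (O3) the search ends. In the first case replace the condition by $y=gy'g^{-1}$ and $y'=p^\lambda$, with $y'$ peripheral. In the second, split according to the residue of $\lambda$ modulo $s$, and record this residue in $\mathcal L$. In the third, call the condition \emph{retained}.

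Replace a condition $y\in x^J$ by the following alternatives:
\begin{itemize}
\item $x=zx'z^{-1}$, $y=zy'z^{-1}$ and $y'\in x'^J$, with $x',y'$ peripheral in the same $P_i$;
\item $x^{N_0}=1$ and $y=x^s$, where $s$ is a residue modulo $N_0$ of an element of $J$;
\item the condition itself, again called \emph{retained}.
\end{itemize}
Write each inequation as $y\ne1$ for an unknown $y$. Replace it by the alternatives $y=g$, for $0<|g|<H'$, and the inequation itself, called \emph{retained}. Finally, rewrite all equations in the forms $x_1x_2x_3=1$ and $x=a$, where $a$ is a constant. For each retained condition $y=u^\lambda$, add an unknown $x$ with $x=u$.

Each alternative implies $\Sigma$. Conversely, every solution of $\Sigma$ extends to a solution of some alternative in which all retained bases are loxodromic and $|y|\ge H'$ for all retained inequations. Call such a solution \emph{generic}.

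Fix an alternative. Suppose it has a generic solution, and apply Proposition \ref{lift} to its triangular equations and retained powers. Consider the following words: those which witness the relations $\approx$; a conjugate of $\xi$ with $O(|u|)$ letters, for each retained constant base $u$; and $\sigma(x)$, whenever $x$ is peripheral or equals a constant. Their total number of letters is at most a number $N$ which can be computed from the alternative alone. Here we use the fact that $\sigma(x)$ has $O(\hd(1,x)+1)$ letters.

We form systems $\Sigma_0$ over $V_N$, with an unknown $\tilde x$ for each unknown $x$, together with \emph{side conditions} on an evaluation $e$. Below, each $c$ or $c_j$ is a separately chosen word in the generators of $V_N$, and $z,z_j,x'',y''$ are new unknowns. The notation $\alpha\sim\beta$ stands for an equation $\alpha=\beta\prod_jz_jc_jz_j^{-1}$, with the $c_j$ non--empty, and side conditions $e(c_j)=1$.
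\begin{itemize}
\item For $x_1x_2x_3=1$, impose $\tilde x_1\tilde x_2\tilde x_3\sim1$.
\item For $x=a$, impose $\tilde x=c$, with side condition $e(c)=a$.
\item For a peripheral unknown $x$, impose $\tilde x=c$, with side condition $e(c)=x$.
\item For a retained inequation $y\ne1$, impose $\tilde y\in\mathcal R_N$.
\item For a retained condition $y=u^\lambda$, with $x=u$, impose $\tilde x\sim zcz^{-1}$ and $\tilde y\sim zc^\lambda z^{-1}$, using the same $z$ and $c$ in both.
\item For a retained condition $y\in x^J$, impose $\tilde x\sim x''$, $\tilde y\sim y''$ and $y''\in x''^J$.
\end{itemize}
The conditions $y'=p^\lambda$ and $y'\in x'^J$ on peripheral unknowns are also side conditions. We take all of the finitely many choices in which the chosen words have total length at most $3N$.

Fix values of the parameters. Suppose that, for some choice, $\Sigma_0$ has a solution and the side conditions can be satisfied. Then the elements $e(\tilde x)$ solve the alternative, the inequations holding by Proposition \ref{ineq}(i). Conversely, suppose the alternative has a generic solution. Apply Lemma \ref{active} to the at most $N$ letters above, and choose the images under $\psi$ of the words above. Then $\tilde x=\psi\sigma(x)$ extends to a solution of $\Sigma_0$, by Propositions \ref{lift} and \ref{ineq}(ii), and $e$ satisfies the side conditions.

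An evaluation is specified by one element $p'\in P_i$ for each long generator. Admissibility consists of finitely many inequations in $P_i$, together with the relations (\ref{rels}). By Lemma \ref{product}, these relations and the side conditions involving $e$ are effectively equivalent to a peripheral formula. Add the remaining side conditions and pass to disjunctive normal form. Each disjunct is a conjunction of exponential systems $\Sigma_1,\dots,\Sigma_k$ over $P_1,\dots,P_k$. The systems $\Sigma_0,\dots,\Sigma_k$ share only the parameters, and the theorem follows.\qed

\section{Proof of Theorem \ref{vf}}\label{runs}

\subsection{Reduction to words}

We begin with a device from \cite{DG}. Let the virtually free group $V$ act on its Bass--Serre tree. Find a free normal subgroup $F_0$ of finite index, and put $Q=V/F_0$. Let $Y$ be the finite set of oriented edges of the quotient of the tree by $F_0$. Let $F$ be the free group on these edges, with reversal as inversion. The group $Q$ permutes $Y$. Fix a vertex $o$ of the tree. Sending $g$ to the pair consisting of the projected path from $o$ to $go$ and the coset $gF_0$ embeds $V$ in $F\rtimes Q$. The image is finitely generated, hence rational, so we may assume $V=F\rtimes Q$.

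Split into cases according to the $Q$--coordinates of the unknowns, and represent their $F$--coordinates by reduced words. Rational constraints and inequations $y\ne1$ become membership conditions in regular languages, since the reduced words representing a rational subset of a free group form an effectively regular language (see \cite{DG}). Triangulate the equations. Three reduced words have product $1$ exactly when they are, as words, $ab^{-1}$, $bc^{-1}$ and $ca^{-1}$.

In a condition of the form (b) or (c), with base $x$, write the exponent as $s\pm|Q|\mu$, where $0\le s<|Q|$ and $\mu\ge0$. Split according to $s$ and the sign. The cases $\mu=0$ and $x^{|Q|}=1$ give ordinary equations. Otherwise conjugate $x^{|Q|}\in F$ to a cyclically reduced word. Give each condition of the form (b) its own parameter $\mu$; the old and new parameters are related by linear equations.

It is therefore enough to treat \emph{word systems}. Their unknowns are reduced words over $Y$, and their conditions have the forms
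\[x=yz,\qquad x=\tau(y),\qquad x\in\mathcal K,\qquad y=u^\lambda,\qquad y\in x^J.\]
Equality is equality of words, $\mathcal K$ is regular, and $\tau$ belongs to the finite group $\Omega$ generated by $Q$ and formal inversion. Bases are non--empty, exponents are positive, and each parameter occurs once. If there are no conditions $y\in x^J$, then solvability for fixed values of the parameters is decidable by Theorem \ref{DG}. Indeed, after splitting according to first and last letters, absence of cancellation is a rational constraint.

Choose a homomorphism from $Y^*$ to a finite monoid which recognises every $\mathcal K$, the set of reduced words, and $\{u\}$ for each constant base $u$. Choose $m\ge3$ such that all $m$th powers in this monoid are idempotent.

\subsection{Runs}

Fix $p\ge1$. A \emph{run} in a word is an occurrence of a subword of period $p$ and length at least $mp$ which is maximal among such. Its \emph{kind} is the class of its first $p$ letters under cyclic permutation and $\Omega$. Its \emph{interior} is what remains when $p$ letters are removed from each end. Distinct runs overlap in fewer than $p$ letters. So the interior of a run meets no other run, and at most two runs cross any given point.

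For each kind $\kappa$ take a function $f_\kappa:\NN\to\NN$ such that
\[f_\kappa(n)=n\ \ (n<mp),\qquad f_\kappa(n)\ge mp\ \ (n\ge mp),\qquad f_\kappa(n)\equiv n\pmod{mp}.\]
Let $\varphi(w)$ be obtained from $w$ by inserting or deleting whole periods in the interior of each run, so that a run of kind $\kappa$ and length $n$ acquires length $f_\kappa(n)$. Then $\varphi$ commutes with $\Omega$. By the choice of $m$ it preserves images in the finite monoid. Moreover $\varphi(yz)=\varphi(y)\varphi(z)$, provided that
\begin{equation}\label{junction}
f_\kappa(n_1+n_2)=f_\kappa(n_1)+f_\kappa(n_2)
\end{equation}
for each run of $yz$, of kind $\kappa$, with $n_1>0$ letters in $y$ and $n_2>0$ letters in $z$. To see this, note that both words arise from $yz$ by inserting or deleting periods in the interiors of its runs, and (\ref{junction}) says that the net changes agree.

Given a solution of the word system, call a pair $(\kappa,n)$ \emph{active} if it appears in (\ref{junction}) for one of the equations $x=yz$. Write $n=mpq+s$ with $0\le s<mp$, and set $f_\kappa(n)=mpq'+s$, with one unknown $q'\in\NN$ for each active pair. Put $f_\kappa(n)=n$ for all other pairs. The requirements above become
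\begin{equation}\label{linear}
q'=0\ \text{ if }q=0,\qquad q'\ge1\ \text{ if }q\ge1,\qquad q'_3=q'_1+q'_2+\epsilon,
\end{equation}
with one equation, in which $\epsilon\in\{0,1\}$, for each instance of (\ref{junction}). This system is satisfied by $q'=q$. Its size is bounded in terms of the word system, independently of $p$ and of the solution. Below we declare a bounded number of further pairs active.

\subsection{Constant bases}

Suppose there are no conditions $y\in x^J$. Let $p$ be the product of the lengths of the bases. In a solution, each word $y=u^\lambda$ is either shorter than $mp$, and so fixed by $\varphi$, or is a single run. In the latter case declare its kind and length active. Then $\varphi(y)=u^{\lambda'}$, where $\lambda'=(mpq'+s)/|u|$.

Every solution of (\ref{linear}) thus gives a solution of the word system. The resulting vectors of parameters form a semilinear subset of the exponent set, which we call the \emph{cell} of the original solution. It contains the original vector and can be computed from the solution. Since $p$ is fixed, all cells belong to a computable finite list of semilinear sets.

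To compute the exponent set, start with $U=\emptyset$. For each set $C$ in the list with $C\not\subseteq U$, choose a point of $C\setminus U$ and test whether it lies in the exponent set. If one does, find a solution by enumeration, add its cell to $U$, and repeat. Each round adds a new member of the list, so eventually all the tests fail. At that stage every cell is contained in $U$, since otherwise its chosen point would have passed. Hence $U$ is the exponent set.

\subsection{Unknown bases}

For a positive integer $n$, the condition $n'\in nJ$ defines a divisibility set. Indeed, $J$ is a finite union of points and progressions $a+b\NN$, and for a progression the condition says that $n'\ge an$ and that $bn$ divides $n'-an$.

The \emph{root} of a non--empty word is the shortest word of which it is a power. Call two roots \emph{equivalent} if they differ by cyclic permutation and $\Omega$. Call a root \emph{known} if it is equivalent to the root of a constant base. There are finitely many known roots.

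\begin{lemma}\label{bound}
One can compute a number $\mu_0$ with the following property. Fix values of the parameters, and take a solution of least total length. Then in every condition $y\in x^J$, either the root of $x$ is known or $y=x^\mu$ with $\mu\le\mu_0$.
\end{lemma}

\begin{proof}
Suppose the root $\rho$ of $x$ is not known. Put $p=|\rho|$, and alter only runs whose kind is that of $\rho$. Impose (\ref{junction}) for the equations of the system. We must also preserve the powers.

Let $w$ be a base, constant or unknown, whose root is not equivalent to $\rho$. By the periodicity lemma of Fine and Wilf, a run of our kind in a power of $w$ has length less than $p+|w|$. Its length is at least $3p$, and is therefore less than $2|w|$. So the instances of (\ref{junction}) for $w^n\cdot w$ are the same for all $n\ge2$. Impose those for $w\cdot w$ and $w^2\cdot w$. Then $\varphi(w^n)=\varphi(w)^n$ for all $n$. Also $\varphi(w)=w$ if $w$ is a constant base. Hence all conditions with base $w$ are preserved, with the same exponents.

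In every other condition $y_1\in x_1^{J_1}$ we have $x_1=\rho_1^{n_1}$ and $y_1=\rho_1^{n_2}$, with $\rho_1$ equivalent to $\rho$. Declare the lengths of these two words active. Then $\varphi$ replaces $n_i$ by $n_i'=mq_i'+s_i$, where $s_i$ is the residue of $n_i$ modulo $m$. Impose $n_2'\in n_1'J_1$.

We have defined a divisibility set $\mathcal E$ of vectors $q'$ of natural numbers. It contains $q$, and each of its points gives a solution with the same parameters. The defining conditions do not involve $p$, so $\mathcal E$ belongs to a computable finite list.

For each set in this list we can compute a finite subset such that every point of the set is, coordinatewise, at least some point of the subset. To do so, use the algorithm of Bel'tyukov and Lipshitz to ask repeatedly for a point which is not above any point already found. The process stops by Dickson's lemma. Hence $\mathcal E$ contains a point $q'\le q$ whose coordinates are at most a computable bound.

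The corresponding map $\varphi$ lengthens no word. By minimality it does not shorten $y$. So the exponent of $y$ as a power of $\rho$ is bounded, and therefore so is $\mu$.
\end{proof}

By Lemma \ref{bound}, the exponent set is unchanged if each condition $y\in x^J$ is replaced by the following alternatives:
\begin{itemize}
\item $y=x^\mu$, for some $\mu\in J$ with $\mu\le\mu_0$;
\item $x=\rho^n$, $y=\rho^{n'}$ and $n'\in nJ$, where $\rho$ is a known root and $n,n'$ are new positive parameters.
\end{itemize}
Apart from the conditions $n'\in nJ$, each resulting system has constant bases, so its exponent set is effectively semilinear. Imposing those conditions and projecting away the new parameters gives a divisibility set. This proves Theorem \ref{vf}, and with it Theorem \ref{main}.\qed

\end{document}
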